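\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\md}{\operatorname{md}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\hb}{\bar h}
\newcommand{\F}{\mathcal F}

\title{Metric Dimension takes Time $2^{\Theta(\sqrt n)}$\\ on Graphs of Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benoit recently proved that \textsc{Metric Dimension} is NP-complete on graphs of treewidth two. We determine its running time on this class. A minimum resolving set of an $n$-vertex graph of treewidth at most two can be found in time $2^{O(\sqrt n)}$ and, unless the Exponential Time Hypothesis fails, not in time $2^{o(\sqrt n)}$. The lower bound and the NP-completeness hold already on two-connected bipartite series--parallel graphs of pathwidth at most four and maximum degree eight. On graphs of treewidth two and maximum degree three, the algorithm runs in polynomial time.
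\end{abstract}

\section{Introduction}

\subsection{The problem and the known results}

A set $W$ of vertices of a connected graph $G$ is \emph{resolving} if every vertex of $G$ is identified by its distances to the vertices of $W$. The size $\md(G)$ of a smallest resolving set is the \emph{metric dimension}, a notion due to Slater \cite{Slater} and to Harary and Melter \cite{HM}. \textsc{Metric Dimension} is the problem of deciding whether $\md(G)\le k$. It is NP-complete, and it is polynomial on trees \cite{KRR} and on outerplanar graphs \cite{Diaz}.

Bounded treewidth does not make the problem easy. Bonnet and Purohit \cite{BP} showed W[1]-hardness for this parameter, and Li and Pilipczuk \cite{LP} showed NP-hardness at treewidth $24$. Benoit \cite{Benoit} then reached the least possible value: the problem is NP-complete on two-connected series--parallel graphs of pathwidth at most five. The graphs of that reduction have triangles and maximum degree ten. Since then, Chakraborty, Ordyniak and Siebertz \cite{COS} have proved NP-completeness on planar graphs of treewidth three without induced cycles longer than four.

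Less is known about running times. Under the Exponential Time Hypothesis (ETH), Barbero, Isenmann and Thiebaut \cite{BIT} exclude time $2^{o(n)}$ on bipartite graphs and $2^{o(\sqrt n)}$ on bipartite apex graphs. Benoit's reduction has quadratic size, so it excludes $2^{o(\sqrt n)}$ at treewidth two. Foucaud et al.\ \cite{Foucaud} solve the problem in time $2^{\mathrm{diam}^{O(\mathrm{tw})}}n^{O(1)}$, which for large diameter is worse than trying all sets. These results leave the exponent at treewidth two anywhere between $\sqrt n$ and $n$.

\subsection{The main theorem}

\begin{theorem}[main theorem]\label{thm:main}
On connected $n$-vertex graphs of treewidth at most two:
\begin{enumerate}
\item[\rm(i)] a minimum resolving set can be found in time $2^{O(\sqrt n)}$;
\item[\rm(ii)] it can be found in polynomial time if the maximum degree is at most three;
\item[\rm(iii)] \textsc{Metric Dimension} is NP-complete, and has no $2^{o(\sqrt n)}$-time algorithm unless ETH fails, even on two-connected bipartite series--parallel graphs of pathwidth at most four and maximum degree eight.
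\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Theorem~\ref{thm:alg}, and (iii) is Theorem~\ref{thm:lower}.
\end{proof}

The theorem sharpens that of \cite{Benoit} in three ways, of which the first two are the substantial ones.
\begin{itemize}
\item \emph{The exponent is $\sqrt n$.} The two bounds match without a logarithmic factor. In particular, under ETH, no polynomial reduction maps 3-SAT formulas of size $m$ to graphs of treewidth two with $o(m^2)$ vertices.
\item \emph{Subcubic graphs are easy.} Subcubic graphs of treewidth two need not be outerplanar, and their pathwidth and diameter are unbounded. Part (ii) is thus a new polynomial case inside the class of \cite{Benoit}.
\item \emph{The hard class is smaller.} Part (iii) implies Benoit's theorem. Its proof is a shortened variant of Benoit's reduction, from which it takes the levels, options, cells and cores.
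\end{itemize}

\subsection{Overview of the algorithm}

\emph{The difficulty.} Let two vertices $s,t$ separate $A$ from $B$. The effect of the landmarks of $A$ on the pairs inside $B$ is captured by two extreme landmarks; extreme representatives are used in a similar way in \cite{Diaz}. Their effect on the pairs in $A\times B$ is more complicated. We show that $O(\sqrt n)$ bits suffice to divide the responsibility for these pairs between the two sides. Dynamic programming then keeps one best partial solution for each division.

\emph{Exposed vertices.} Some vertices of $A$ are reached by every landmark via $s$ or $t$. Up to a part described by $O(1)$ vertices, they form $O(\sqrt n)$ paths. Listing the lengths of these paths would cost a factor $\log n$. An exchange argument shows that, in a suitably chosen optimum, one bit per path suffices (Lemmas~\ref{lem:hang} and~\ref{lem:E}).

\emph{Ladders.} The other vertices of $A$ that matter lie along a single ladder, and they are determined by the set of rungs that contain a landmark (Lemma~\ref{lem:flat}). These rungs must have growing sizes, which leaves $2^{O(\sqrt n)}$ possibilities (Lemma~\ref{lem:rungs}). In a subcubic graph, all but a bounded number of them are forced to contain a landmark (Lemma~\ref{lem:cubic}).

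\subsection{Open questions}

\begin{itemize}
\item \emph{Maximum degree.} Unless $\mathrm P=\mathrm{NP}$, the least maximum degree at which the problem is hard at treewidth two lies between four and eight. We have not determined it.
\item \emph{The weighted problem.} Our exchange arguments count landmarks. We do not know whether (i) holds with vertex weights.
\end{itemize}

\subsection{Organisation}

Section~\ref{sec:tools} collects the distance tools, and Section~\ref{sec:sides} decomposes the graph. Section~\ref{sec:canon} fixes the optimum that the algorithm looks for. Section~\ref{sec:exposed} treats exposed vertices, and Sections~\ref{sec:ladders} and~\ref{sec:cubic} treat ladders. Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:lower} the lower bound.

\section{Definitions and distance tools}\label{sec:tools}

\begin{definition}[geodesics, gaps]
Graphs are finite, simple and connected, $d$ is the distance, and a \emph{geodesic} is a shortest path. A vertex $w$ \emph{reaches $x$ via $v$} if $d(w,x)=d(w,v)+d(v,x)$. The \emph{gap} of a pair $x,y$ is the function
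\[ g_{xy}(v):=d(v,x)-d(v,y). \]
A vertex $w$ \emph{separates} the pair if $g_{xy}(w)\ne0$, and a set does if one of its vertices does. A set \emph{resolves} the graph if it separates all pairs of distinct vertices. Its elements are called \emph{landmarks}.
\end{definition}

\begin{lemma}[gaps along geodesics]\label{lem:gap}
If $w$ reaches $x$ via $v$, then $g_{xy}(v)\le g_{xy}(w)$. If $w$ reaches $y$ via $v$, then $g_{xy}(v)\ge g_{xy}(w)$. In either case, equality holds iff $w$ reaches both $x$ and $y$ via $v$.
\end{lemma}

\begin{proof}
In the first case $g_{xy}(w)-g_{xy}(v)=d(w,v)+d(v,y)-d(w,y)$. The second case is symmetric.
\end{proof}

\begin{definition}[profiles, extremes, readings]
Fix two vertices $s,t$. As in \cite{Benoit}, the \emph{profile} of $v$ is $(d(s,v),d(t,v))$ and its \emph{skew} is $\kappa(v):=d(t,v)-d(s,v)$. The \emph{extremes} of a set $X$ are an element of least skew and an element of greatest skew. The \emph{range} of $X$ is the interval between these skews, and is empty if $X$ is. A \emph{reading} is a function of the form
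\[ w\mapsto\min\bigl(d(w,s)+p,\ d(w,t)+q\bigr),\qquad p,q\in\mathbb Z. \]
\end{definition}

If every $w\in X$ reaches $x$ via $s$ or $t$, then $d(\cdot,x)$ agrees on $X$ with the reading whose constants are the profile of $x$.

\begin{lemma}[extremes suffice]\label{lem:ext}
The difference of two readings is a monotone function of the skew. So two readings agree on $X$ iff they agree on its extremes, and this depends only on the range of $X$.
\end{lemma}

\begin{proof}
The difference is $\min(p,\kappa+q)-\min(p',\kappa+q')$. It is linear between the two break points and constant on either side of them.
\end{proof}

\begin{lemma}[four witnesses]\label{lem:wit}
Let $X$ be a nonempty set of vertices and $s,u,v$ vertices. There is $X_0\subseteq X$ with $|X_0|\le4$ such that the following holds for every $x$ that each $w\in X$ reaches via $u$ or $v$: if $d(w,x)-d(w,s)$ is constant on $X_0$, then it is constant on $X$.
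\end{lemma}

\begin{proof}
For $z\in\{u,v\}$ put $\lambda(z):=\min_{w\in X}(d(w,z)-d(w,s))$. Let $M(w)\subseteq\{u,v\}$ be the set of $z$ for which $w$ attains this minimum. Let $X_0$ contain one vertex for each set $M(w)$ that occurs. For $x$ as in the statement and $w\in X$,
\[ d(w,x)-d(w,s)\ \ge\ \min_{z\in\{u,v\}}\bigl(\lambda(z)+d(z,x)\bigr), \]
with equality iff $M(w)$ contains a minimiser $z$. Equality holds for some $w\in X$, hence for some $w\in X_0$. If the left side is constant on $X_0$, equality holds on all of $X_0$, hence on all of $X$.
\end{proof}

\begin{lemma}[counting]\label{lem:count}
Let $m_0,m_1,\dots$ be nonnegative integers with $m_0\le n$ and $\sum_i i\,m_i\le n$. Then $\prod_i(1+m_i)=2^{O(\sqrt n)}$.
\end{lemma}

\begin{proof}
The product over $i\ge1$ counts the multisets with at most $m_i$ copies of each $i$. These are distinct partitions of integers at most $n$, and there are $2^{O(\sqrt n)}$ such partitions \cite{HR}.
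\end{proof}

\section{Sides}\label{sec:sides}

Until the end of Section~\ref{sec:alg}, $G$ is a graph of treewidth at most two with a set $V$ of $n\ge3$ vertices. It is a spanning subgraph of a $2$-tree $H$, which can be computed in polynomial time \cite{WC}.

\begin{definition}[sides]
Take a \emph{series node} for every triangle of $H$ and a \emph{leaf} for every edge of $H$. For each edge $st$, join its leaf to the series nodes of the triangles containing $st$ by a tree whose inner nodes have degree three. These inner nodes are \emph{parallel nodes}, and the edges of this tree are \emph{links} with \emph{terminals} $s,t$. With the triangles and edges as bags, the result is a tree decomposition of $G$ with $O(n)$ nodes.

A \emph{side} is a link with a direction. We also write it for the set $A$ of the vertices, other than its terminals $s,t$, in the bags of the subtree it points to. If $B$ is the \emph{opposite} side, then $V=A\sqcup\{s,t\}\sqcup B$ and no edge joins $A$ to $B$. According to the node it points to, $A$ is
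\begin{itemize}
\item empty; or
\item a \emph{parallel side} $A_1\sqcup A_2$, whose \emph{children} $A_1,A_2$ have the terminals $s,t$; or
\item a \emph{series side} $A_1\sqcup\{c\}\sqcup A_2$ with \emph{centre} $c$, whose children have the terminals $s,c$ and $c,t$ respectively.
\end{itemize}
A side is its own descendant and ancestor. Splitting parallel sides repeatedly partitions $A$ into series sides with the terminals $s,t$, its \emph{branches}. We fix a leaf, and call a side \emph{rooted} if it points away from this leaf. Profiles, extremes and ranges for a side refer to its terminals.
\end{definition}

\begin{definition}[exposed vertices]
For a side $A$ with terminals $s,t$ and $X\subseteq A$, put
\[ \Ex(A,X):=\{x\in A:\text{ each $w\in X$ reaches $x$ via $s$ or via $t$}\}. \]
\end{definition}

\begin{lemma}[distinct profiles]\label{lem:prof}
Let $s,t$ be vertices, and let $Y$ separate all pairs of a set $E$. Suppose that each vertex of $Y$ reaches each vertex of $E$ via $s$ or $t$. Then the vertices of $E$ have distinct profiles, and each of $s,t$ has at most three neighbours in $E$.
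\end{lemma}

\begin{proof}
The profile of $x\in E$ determines its distances to $Y$. A neighbour of $s$ has one of three profiles, and so has a neighbour of $t$.
\end{proof}

\begin{lemma}[series sides]\label{lem:series}
Let $A=A_1\sqcup\{c\}\sqcup A_2$ be a series side with terminals $s,t$, and let $w,x\in A$ and $X\subseteq A$.
\begin{enumerate}
\item[\rm(i)] If $w,x\in A_1$ and $w$ reaches $x$ via $t$, then $w$ reaches $x$ via $s$.
\item[\rm(ii)] If $w$ reaches $x$ via $s$ and via $t$, then $w$ reaches one of $s,t$ via the other.
\item[\rm(iii)] If $\Ex(A,X)$ is nonempty, it contains a neighbour of $s$ or of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path between $A_1\cup\{c\}$ and $t$ that avoids $s$ contains $c$, and symmetrically for $A_2$.

(1) A geodesic as in (i) leaves $A_1$ and returns, so it contains both $s$ and $c$.

(2) Suppose that (ii) fails. Then there are $w$--$x$ geodesics $\Gamma_s$ through $s$ avoiding $t$, and $\Gamma_t$ through $t$ avoiding $s$. By symmetry $w\in A_1\cup\{c\}$. Then $\Gamma_t$ contains $c$ before $t$, hence not after $t$, so $x\in A_2$. Therefore $\Gamma_s$ contains $c$ after $s$. So $w$ reaches $t$ via $c$ and $c$ via $s$, a contradiction.

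(3) We prove (iii). Let $x\in\Ex(A,X)$; by symmetry $x\in A_1\cup\{c\}$. If $s$ reaches $x$ via $t$, then so does every $w\in X$, and the second vertex of a $t$--$x$ geodesic lies in $\Ex(A,X)$. Otherwise let $z\in A_1\cup\{c\}$ be the second vertex of an $s$--$x$ geodesic, and let $w\in X$. If $w$ reaches $x$ via $s$, it reaches $z$ via $s$. If not, some $w$--$x$ geodesic avoids $s$ and contains $t$, and then $c$. So $w\in A_2$ and $w$ reaches $c$ via $t$. As $w$ reaches $z$ via $c$ or $t$, it reaches $z$ via $t$. Thus $z\in\Ex(A,X)$.
\end{proof}

\section{The canonical resolving set}\label{sec:canon}

\begin{definition}[keys, the set $W$]
Order $V$, and list the rooted sides as $P_1,P_2,\dots$, ancestors first. The \emph{key} of $X\subseteq V$ is the sequence
\[ \key(X):=\bigl(|X|,\ |\Ex(P_1,X\cap P_1)|,\ |\Ex(P_2,X\cap P_2)|,\ \dots,\ \mathbf 1_X\bigr), \]
where $\mathbf 1_X$ is the indicator vector. For a rooted side $A$ and $X\subseteq A$, $\key_A(X)$ is the same sequence with only the descendants of $A$ listed. Keys are compared lexicographically.

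From now on $W$ is the resolving set of least key; it has minimum size. Put $W_A:=W\cap A$ and $\Ex(A):=\Ex(A,W_A)$. A set of vertices is \emph{occupied} if it meets $W$, and \emph{free} otherwise.
\end{definition}

\begin{lemma}[exchange]\label{lem:exch}
Let $A$ be a rooted side, let $X\subseteq A$ have the range of $W_A$, and put $W':=X\cup(W\setminus A)$.
\begin{enumerate}
\item[\rm(i)] If $\Ex(A,X)=\Ex(A)$, then $\Ex(P,W'\cap P)=\Ex(P)$ for every rooted ancestor $P$ of $A$.
\item[\rm(ii)] If $W'$ resolves $G$ and every profile occurring in $\Ex(A,X)$ occurs in $\Ex(A)$, then $\key_A(X)\ge\key_A(W_A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P$ be a rooted ancestor of $A$, with terminals $s',t'$. A vertex $x\in P$ lies in $\Ex(P,W'\cap P)$ iff
\begin{equation}\label{eq:anc}
d(w,x)=\min\bigl(d(w,s')+d(s',x),\ d(w,t')+d(t',x)\bigr)\quad\text{for all }w\in W'\cap P.
\end{equation}
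As $s',t'\notin A$, the right side is a reading on $A$. If $x\notin A$, so is the left side, and by Lemma~\ref{lem:ext} the condition is the same for $W'$ as for $W$. If $x\in A$, then \eqref{eq:anc} requires $x\in\Ex(A,X)$. For such $x$, both sides depend on $x$ only through its profile, and both are readings on $X$. So \eqref{eq:anc} holds iff this profile lies in a set determined by $W\setminus A$ and the range of $X$. This proves (i).

(2) In the situation of (ii), step (1) and Lemma~\ref{lem:prof} give $|\Ex(P,W'\cap P)|\le|\Ex(P)|$ for all rooted ancestors $P$ of $A$. The entries of the sides that are neither ancestors nor descendants of $A$ do not change. So $\key_A(X)<\key_A(W_A)$ would imply $\key(W')<\key(W)$.
\end{proof}

\begin{definition}[special sides]
Let $P$ be a side with terminals $u,q$. A nonempty set $X\subseteq P$ \emph{hangs at $u$} if every $w\in X$ reaches $q$ via $u$, and $u$ reaches every vertex of $\Ex(P,X)$ via $q$. The side $P$ is \emph{special} if, for one naming $u,q$ of its terminals, $W_P$ hangs at $u$ and some vertex of $W\setminus P$ reaches $q$ via $u$. In that case $X\subseteq P$ is \emph{admissible} if it hangs at $u$ and $X\cup(W\setminus P)$ separates all pairs of $P$.
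\end{definition}

\begin{lemma}[special sides]\label{lem:hang}
Let $P$ be a special rooted side and $X$ an admissible set.
\begin{enumerate}
\item[\rm(i)] If $|\Ex(P,X)|\le|\Ex(P)|$, then $W':=X\cup(W\setminus P)$ resolves $G$.
\item[\rm(ii)] $|W_P|\le|X|+1$.
\item[\rm(iii)] If $|X|=|W_P|$, then $\key_P(X)\ge\key_P(W_P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) \emph{The exposed path.} A vertex $x\in\Ex(P,X)$ has the profile $(d(u,q)+i,\,i)$, where $i=d(q,x)$. A $q$--$x$ geodesic avoids $u$, and its vertices other than $q$ lie in $\Ex(P,X)$. By Lemma~\ref{lem:prof}, $\Ex(P,X)$ is therefore a possibly empty path $x_1,\dots,x_h$ with $d(q,x_i)=i$. The same holds for the admissible set $W_P$.

(2) \emph{The pairs that $W'$ misses.} The vertices of $X$ and of $W_P$ reach all vertices outside $P$ via $u$. So $W'$ separates all pairs outside $P$, as well as all pairs inside $P$. Suppose that it does not separate $x\in P$ and $y\notin P$. Some vertex of $W\setminus P$ reaches $x$ via $u$, and every $w\in X$ reaches $y$ via $u$. By Lemma~\ref{lem:gap}, $g_{xy}(u)=0$ and every $w\in X$ reaches $x$ via $u$. So $x=x_i$ for some $i$.

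(3) In the situation of (i), $\Ex(P)$ contains a vertex $x'$ with the profile of $x_i$. Neither $W\setminus P$ nor $W_P$ separates $x'$ from $y$. This contradiction proves (i).

(4) In general, $u$ reaches $x_i$ via $x_1$. It does not reach $y$ via $x_1$, since a geodesic through $u,q,x_1$ in this order cannot leave $P$ again. So $g_{xy}(x_1)<0$ by Lemma~\ref{lem:gap}. Hence $W'$ or $W'\cup\{x_1\}$ resolves $G$, which gives (ii).

(5) If $|X|=|W_P|$ and $\key_P(X)<\key_P(W_P)$, then $|\Ex(P,X)|\le|\Ex(P)|$. The sets $X$ and $W_P$ have the same range, a single skew. Now (i) and (1) contradict Lemma~\ref{lem:exch}(ii).
\end{proof}

\section{The exposed vertices of a side}\label{sec:exposed}

The algorithm keeps a \emph{table} $\F_P$ of subsets of $P$ for each rooted side $P$. Once the table of a special side $P$ contains $W_P$, Lemma~\ref{lem:hang} narrows $W_P$ down to two of its members.

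\begin{definition}[scopes, guessing]\label{def:guess}
A \emph{scope} $R$ is a special rooted side, or $V$, which we regard as a proper ancestor of all rooted sides. The tables are \emph{ready for $R$} if $W_P\in\F_P$ for every special rooted side $P$ that is a proper descendant of $R$.

An object depending on $W$ is \emph{guessable} if a procedure that is given $G$, $R$ and the tables, but not $W$, lists candidates that include the object whenever the tables are ready for $R$. Whatever the tables are, the list must have length $2^{O(\sqrt n)}$, and length $n^{O(1)}$ if $G$ is subcubic. The time must be polynomial in $n$, this bound, and the size of the tables.
\end{definition}

A vertex or a side is guessable. So is anything computed in polynomial time from a bounded number of guessable objects. We fix a scope $R$.

\begin{lemma}[vertices reached via one terminal]\label{lem:E}
Let $Q$ be a side with terminals $s,t$, and let $E(Q,s)$ be the set of $x\in Q$ that every $w\in W_Q$ reaches via $s$. Then $E(Q,s)\cap R$ is guessable.
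\end{lemma}

\begin{proof}
Write $E:=E(Q,s)$. If $Q$ is free then $E=Q$, so let $Q$ be occupied. We use three facts. The vertices of $E$ have distinct profiles (Lemma~\ref{lem:prof}). A vertex of $Q$ on a geodesic from $s$ to a vertex of $E$ lies in $E$. No $w\in W_Q$ reaches $s$ via a vertex of $E$.

(1) \emph{Tails.} The \emph{tail} at $q\in Q\cup\{t\}$ is the set of $x\in E\setminus\{q\}$ that both $s$ and $t$ reach via $q$. It has at most one vertex at each distance from $q$. A geodesic from $q$ to a vertex of the tail lies, apart from $q$, in $Q$, and hence in the tail. So a nonempty tail is the unique geodesic from $q$ to its farthest vertex, without $q$. Any one tail is thus guessable.

We guess the tail at $t$. Each other vertex of $E$ is reached from $s$ via one of the at most three neighbours $z$ of $s$ in $E$. Fix such a $z$, and let $E_z$ be the set of vertices of $E$, outside the tail at $t$, that $s$ reaches via $z$. It suffices to guess a subset of $E$ that contains $E_z\cap R$.

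(2) \emph{The fan.} Descend from $Q$ to the leaf of the edge $sz$. All sides on the way have the terminal $s$. Let $t=q_0,q_1,\dots,q_\ell=z$ be their other terminals, in order and without repetition. The children left aside during the descent are one \emph{rim} with terminals $q_{j-1},q_j$ for each $j\ge1$, and \emph{spokes} with terminals $s,q_j$. We say that these sides are \emph{at} $q_j$. Together with $q_1,\dots,q_\ell$ they partition $Q$.

In $G-s$, every path from $z$ to $q_j$, or into a side at $q_j$, visits $q_\ell,\dots,q_j$ in this order. Let $k\ge1$ be least such that $q_k\in E$ and $s$ reaches $q_k$ via $z$. Then $q_k,\dots,q_\ell$ lie in $E$ and have distinct distances from $s$. The set $E_z$ is covered by these vertices and the sides at them. We guess $k$ and take $q_k,\dots,q_\ell$.

(3) \emph{Rims.} For $j>k$, the rim at $q_j$ has both terminals in $E$. So it is free and contained in $E$, and we take it. If the rim at $q_k$ is free, its intersection with $E$ is determined by the four witnesses of Lemma~\ref{lem:wit} for $W_Q$.

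Suppose instead that the rim at $q_k$ contains a landmark. This landmark reaches $s$ via $q_{k-1}$, so $q_{k-1}$ reaches all of $E$ via $s$. Let $x\in E_z$ lie in this rim. As $s$ reaches $x$ via $q_k$, so does $q_{k-1}$, and hence so does $t$. Thus $x$ lies in the tail at $q_k$, which we guess.

(4) \emph{Spokes.} Let $P$ be a spoke at $q=q_j$, where $j\ge k$. If $P$ is free, then $P\subseteq E$. If $P$ is occupied, it contains a neighbour of $s$. A vertex of $E_z\cap P$ is reached from $s$ via $q$, and from $t$ via $s$ or $q$. So it lies in the tail at $q$, and then the first vertex of this tail lies in $P$. Hence at most one spoke at $q$ meets $E_z$.

If $G$ is subcubic, at most three spokes at $q_k,\dots,q_\ell$ are occupied. We guess them and the corresponding tails, and take all other spokes at these vertices. This finishes the subcubic case.

In general, call $P$ \emph{large} if it is nonempty and $|P|\ge d(s,q)-1$. If $P$ is not large, no component of $G[P]$ is adjacent to both $s$ and $q$. The components adjacent to $q$ are then free, lie in $E$ and cover $E_z\cap P$, and we take them. It remains to treat the large spokes that meet $E_z$. We guess these spokes and which of them are free, and take the free ones.

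(5) \emph{Occupied large spokes.} Call one of the remaining spokes \emph{exceptional} if it contains a neighbour of $s$ in $E$, or contains all of $W_Q$, or is not rooted, or is an ancestor of $R$. At most six are exceptional. We guess them and the corresponding tails.

Let $P$ be one of the others. Every landmark of $Q$ reaches $q$ via $s$, and one of them is outside $P$. It follows that $\Ex(P)=E\cap P$. A geodesic from $s$ to this set enters $P$ through $q$, since $P$ has no neighbour of $s$ in $E$. So $P$ is special. If $P$ is not a proper descendant of $R$, it is disjoint from $R$, and we ignore it. Otherwise $W_P\in\F_P$.

A pair of $P$ is separated by $W\setminus P$ iff it is separated by $s$ or by an extreme of $W\setminus Q$ with respect to $s,t$ (Lemma~\ref{lem:ext}). We guess these two extremes once for all spokes, and can then recognise the admissible sets. Let $r$ be the least size of an admissible member of $\F_P$. By Lemma~\ref{lem:hang}, $|W_P|\in\{r,r+1\}$, and $W_P$ is the admissible member of least key among those of its size. So one bit determines $W_P$, and with it $E\cap P$.

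(6) \emph{The number of guesses.} Let $m_j$ be the number of large spokes at $q_j$. Apart from a bounded number of vertices and sides, we have guessed for each $j\ge k$ at most one large spoke and $O(1)$ bits about it. This gives $\prod_j(1+m_j)^{O(1)}$ possibilities. The numbers $d(s,q_j)-1$ are distinct and $\sum_j m_j(d(s,q_j)-1)\le n$, so Lemma~\ref{lem:count} applies.
\end{proof}

\begin{lemma}[exposed vertices]\label{lem:Ex}
For every side $Q$, the set $\Ex(Q)\cap R$ is guessable.
\end{lemma}

\begin{proof}
(1) The set $\Ex(Q)$ is the union of the sets $\Ex(P)$ over the branches $P$ of $Q$. By Lemmas~\ref{lem:series}(iii) and~\ref{lem:prof}, at most six of these sets are nonempty. We guess their branches. Let $P=P_1\sqcup\{c\}\sqcup P_2$ be one of them, with terminals $s,t$. One bit settles $c$, and by symmetry it suffices to treat $x\in P_1$.

(2) By Lemma~\ref{lem:series}(i), all landmarks of $P_1$ reach $x$ via $s$ or $t$ iff $x\in E(P_1,s)$. We guess this set on $R$ by Lemma~\ref{lem:E}.

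(3) A landmark $w\in P\setminus P_1$ reaches $x$ via $s$ or $c$. If it reaches $c$ via $t$, it imposes no condition. Otherwise it can reach $x$ via $t$ only by also passing through $s$, so it imposes
\[ d(w,s)+d(s,x)\le d(w,c)+d(c,x). \]
Among the landmarks of this last kind we guess one that maximises $d(w,s)-d(w,c)$.
\end{proof}

\section{Ladders}\label{sec:ladders}

In this section and the next, $A$ is an occupied side with terminals $s,t$ and opposite side $B$, and $A_0$ is the deepest descendant of $A$ that contains $W_A$.

\begin{definition}[alive and flat vertices, ladders]
A vertex $x\in A$ is \emph{alive} if there is $y\in B$ such that $g_{xy}(t)<0$ and $W_A$ does not separate $x,y$. It is \emph{flat} if $d(w,x)-d(w,s)$ is constant on $W_A$. A \emph{ladder} is a sequence $A_0,A_1,\dots,A_k$ with $k\ge1$, each side a child of the previous one, such that $A_k\setminus\Ex(A_k)$ contains an alive vertex.
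\end{definition}

An alive vertex is flat. Indeed, by Lemma~\ref{lem:gap} no $w\in W_A$ reaches $y$ via $t$, so $d(w,x)=d(w,y)=d(w,s)+d(s,y)$.

Fix a ladder, an alive vertex $x^*\in A_k\setminus\Ex(A_k)$ with its partner $y^*\in B$, and a landmark $w\dn\in A_k$ that reaches $x^*$ via neither terminal of $A_k$. Call a vertex \emph{positive} or \emph{negative} according to the sign of $g_{x^*y^*}$, which vanishes on $W_A$. Put
\[ \rho(v):=\min\bigl(d(v,x^*),d(v,y^*)\bigr),\qquad \delta(w,v):=d(w,v)+\rho(v)-\rho(w)\ge0. \]

\begin{lemma}[the shape of a ladder]\label{lem:shape}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Each $A_i$ has a positive terminal $a_i$ and a negative terminal $b_i$. For $w\in W_A$ we have $\delta(w,a_i)=0$ if $w\in A_i$, and $\delta(w,b_i)=0$ if $w\notin A_i$.
\item[\rm(ii)] $A_0\setminus A_k$ is partitioned into \emph{parts} of three kinds: single terminals, sides with two terminals of the same sign, and series sides with terminals $a_i,b_i$, called \emph{rungs}. Only rungs are occupied. Some rung with terminals $a_0,b_0$ outside $A_1$ contains a landmark $w\up$.
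\item[\rm(iii)] For all $i$, $\delta(w\dn,a_i)=0<\delta(w\dn,b_i)$ and $\delta(w\up,b_i)=0$. If $a_i\ne a_0$, then $\delta(w\up,a_i)>0$.
\item[\rm(iv)] A landmark $w$ in a rung with terminals $a,b$ has $\delta(w,a)=\delta(w,b)=0$, and reaches neither terminal via the other.
\item[\rm(v)] A $w\dn$--$y^*$ geodesic $\Gamma^+$ visits $a_k,\dots,a_0$ in this order, and a $w\up$--$x^*$ geodesic $\Gamma^-$ visits $b_0,\dots,b_k$ in this order. They meet no rung except that of $w\up$. The numbers $\phi_i:=\rho(b_i)-\rho(a_i)$ satisfy
\[ |\phi_i-\phi_j|=d(a_i,a_j)+d(b_i,b_j),\qquad |\phi_i|<d(a_i,b_i). \]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap}:
\begin{equation}\label{eq:sign}
\text{no $w\in W_A$ reaches $x^*$ via a positive vertex, or $y^*$ via a negative vertex.}
\end{equation}
For $w\in W_A$, the equation $\delta(w,v)=0$ says that $w$ reaches $y^*$ via $v$ if $v$ is positive, and that $w$ reaches $x^*$ via $v$ if $v$ is negative.

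(1) No $w\dn$--$x^*$ geodesic leaves $A_k$. So a terminal of $A_i$ via which $w\dn$ reaches $y^*$ is positive, by Lemma~\ref{lem:gap}. A terminal of $A_i$ via which the negative vertex $t$ reaches $x^*$ is negative. The rest of (i) follows from \eqref{eq:sign}.

(2) Let $i<k$. If $A_i$ is a series side, its centre is a terminal of $A_{i+1}$, and by (i) its other child has two terminals of the same sign. The centre is not a landmark, and this child is free by \eqref{eq:sign}. If $A_i$ is a parallel side, the branches of its other child are rungs. As $W_A\not\subseteq A_1$, the side $A_0$ is parallel and $w\up$ exists.

(3) The equalities in (iii) follow from (i), since $b_0=b_1$. The first inequality follows from (1). A geodesic from $w\up$ to $y^*$ through $a_i\ne a_0$ would enter and leave $A_1$. It would contain $b_0$, contrary to \eqref{eq:sign}.

(4) A rung lies in $A_i\setminus A_{i+1}$ for two sides with the same terminals, so (i) gives the equalities in (iv). The second claim follows from them and \eqref{eq:sign}.

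(5) The path $\Gamma^+$ has no negative vertex, so it leaves each $A_i$ through $a_i$ and cannot pass through a rung. Likewise $\Gamma^-$ has no positive vertex and enters each $A_i$ through $b_i$. So for $i\le j$ we have $d(a_i,a_j)=\rho(a_j)-\rho(a_i)$ and $d(b_i,b_j)=\rho(b_i)-\rho(b_j)$. Finally $\rho(a_i)<d(a_i,x^*)\le d(a_i,b_i)+\rho(b_i)$, and symmetrically.
\end{proof}

\begin{lemma}[flat vertices of a ladder]\label{lem:flat}
A vertex $x$ of a free part is flat iff $d(w\up,x)-\rho(w\up)=d(w\dn,x)-\rho(w\dn)$. Every flat vertex of an occupied rung lies in $\Ex(A_0)$.
\end{lemma}

\begin{proof}
Put $D(w):=d(w,x)-\rho(w)$. Since $\rho(w)=d(w,s)+d(s,y^*)$ on $W_A$, the vertex $x$ is flat iff $D$ is constant on $W_A$. Let $C$ be the set of terminals of the part of $x$, or $\{x\}$ if $x$ is itself a terminal. Put $\mu(v):=d(v,x)-\rho(v)$. Then
\begin{equation}\label{eq:D}
D(w)\le\min_{v\in C}\bigl(\delta(w,v)+\mu(v)\bigr),
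\end{equation}
with equality if $w$ is outside the part.

(1) \emph{Free parts.} Suppose $D(w\up)=D(w\dn)$. By Lemma~\ref{lem:shape}(iii), each $v\in C$ has $\delta(w\up,v)=0$ or $\delta(w\dn,v)=0$, so the common value is $\min_C\mu$. As $w\dn$ attains this value, some minimiser of $\mu$ is positive. As $w\up$ attains it, some minimiser is negative or is $a_0$. So either $a_0$ is a minimiser, or $C=\{a_i,b_i\}$ and both are minimisers. In both cases Lemma~\ref{lem:shape}(i) gives each $w\in W_A$ a minimiser $v$ with $\delta(w,v)=0$. Thus $D$ is constant. The converse is clear.

(2) \emph{Occupied rungs.} Let $x$ be flat, in a rung with terminals $a,b$ and a landmark $w$. Then
\[ \min\bigl(\mu(a),\ \delta(w\dn,b)+\mu(b)\bigr)=D(w\dn)=D(w)\le\min\bigl(\mu(a),\mu(b)\bigr). \]
As $\delta(w\dn,b)>0$, the constant value of $D$ is $\mu(a)$. If $a=a_0$, this says that all of $W_A$ reaches $x$ via $a_0$, so $x\in\Ex(A_0)$. If $a\ne a_0$, then $w\up$ is outside the rung and $\delta(w\up,a)>0$, so \eqref{eq:D} at $w\up$ gives $\mu(b)=\mu(a)$. Then $w$ reaches $x$ via $a$ and via $b$. This contradicts Lemmas~\ref{lem:series}(ii) and~\ref{lem:shape}(iv).
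\end{proof}

\begin{lemma}[occupied rungs]\label{lem:rungs}
Given the ladder and $x^*,y^*$, one can list $2^{O(\sqrt n)}$ sets of rungs, one of which is the set of occupied rungs.
\end{lemma}

\begin{proof}
Let $w$ be a landmark in a rung with terminals $a_i,b_i$. By Lemma~\ref{lem:shape}(iv), $d(w,a_i)-d(w,b_i)=\phi_i$, and the geodesics from $w$ to these terminals run inside the rung. So the rung has at least $|\phi_i|$ vertices.

By Lemma~\ref{lem:shape}(v), the value $\phi=\phi_i$ determines the pair $a_i,b_i$. Let $m_\phi$ be the number of rungs with these terminals and at least $|\phi|$ vertices. Each of them contains a neighbour of $a_i$ or $b_i$, so at most six of them are free, by Lemma~\ref{lem:prof}. This leaves at most $\prod_\phi(1+m_\phi)^6$ possibilities. As $\sum_\phi|\phi|\,m_\phi\le n$, we conclude by applying Lemma~\ref{lem:count} to $\phi\ge0$ and to $\phi<0$.
\end{proof}

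\section{Ladders in subcubic graphs}\label{sec:cubic}

In this section $G$ is subcubic, and we keep the notation of Section~\ref{sec:ladders}. Each terminal of the ladder is an inner vertex of $\Gamma^+$ or $\Gamma^-$, so it has at most one edge off these paths. By Lemma~\ref{lem:shape}(iv), an occupied rung is adjacent to both its terminals. Hence the occupied rungs other than that of $w\up$ have pairwise disjoint pairs of terminals.

\begin{definition}[corners, crossings]\label{def:corners}
Suppose that there are at least two occupied rungs besides that of $w\up$. Let $P\up$ be the first of them along the ladder and $P\dn$ the last. Their terminals $a\up,b\up$ and $a\dn,b\dn$ are the \emph{corners}. Choose $A_i$ with terminals $a\up,b\up$ not containing $P\up$, and $A_j$ with terminals $a\dn,b\dn$ containing $P\dn$. The two \emph{ends} are $A_j$ and the side opposite to $A_i$.

Let $T$ be the set of terminals of $A_i,\dots,A_j$, and consider the components left after deleting $T$ and the ends from $G$. A component with neighbours of both signs is an \emph{inner crossing}. The \emph{crossings} are the inner crossings and the two ends. The \emph{positive territory} consists of the positive vertices of $T$ and the components all of whose neighbours are positive. A \emph{foot} is a vertex of $T$ adjacent to a crossing or to a vertex of $T$ of the other sign.
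\end{definition}

Each inner crossing lies in a rung, and the edge of a corner off $\Gamma^+$ and $\Gamma^-$ leads into $P\up$ or $P\dn$. So a foot is adjacent to at most one crossing, and the edges of a positive foot inside the positive territory lie on $\Gamma^+$.

\begin{lemma}[what the corners separate]\label{lem:corners}
Let $w$ be a landmark in an inner crossing $K$. Every pair separated by $w$ lies inside $K$ or is separated by a corner.
\end{lemma}

\begin{proof}
(1) \emph{An inequality.} For positive $a,a'\in T$ and negative $b,b'\in T$,
\begin{equation}\label{eq:monge}
d(a,a')+d(b,b')<d(a,b')+d(a',b).
\end{equation}
Indeed, on any path, two successive terminals of the ladder that have opposite signs are $a_r,b_r$ for some $r$. So an $a$--$b'$ geodesic passes through some $a_r$ and then $b_r$, and an $a'$--$b$ geodesic through some $a_{r'}$ and then $b_{r'}$. By Lemma~\ref{lem:shape}(v),
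\[ d(a_r,a_{r'})+d(b_r,b_{r'})\le|\phi_r|+|\phi_{r'}|<d(a_r,b_r)+d(a_{r'},b_{r'}), \]
and the triangle inequality gives \eqref{eq:monge}.

(2) Let $x\ne y$ be separated by no corner. Suppose that a positive corner $a$ reaches $z\in\{x,y\}$ via a negative $b'\in T$, and that a negative corner $b$ reaches $z'\in\{x,y\}$ via a positive $a'\in T$. Then \eqref{eq:monge} gives $d(a,z')+d(b,z)<d(a,z)+d(b,z')$, which is impossible. The rest of the proof is symmetric in the two signs. So we may assume that no geodesic from $a\up$ or $a\dn$ to $x$ or $y$ meets a negative vertex of $T$. In particular, each of $x,y$ lies in a crossing or in the positive territory.

(3) \emph{Positions.} Put $\pi(z):=d(a\dn,z)-d(a\up,z)$. Then $\pi(x)=\pi(y)$, and $\pi$ increases strictly along $\Gamma^+$ from $a\dn$ to $a\up$. Let $a$ be a positive foot. Deleting $a$ splits the positive territory into a part \emph{above} $a$, towards $a\up$, and a part \emph{below} $a$. Each of these parts, if nonempty, is joined to $a$ by a single edge, which lies on $\Gamma^+$.

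Let $z\in\{x,y\}$. If $z$ is in the crossing at $a$, both positive corners reach $z$ via $a$, so $\pi(z)=\pi(a)$. If $z$ is above $a$, then $a\dn$ reaches $z$ via $a$ and its successor $a^+$ on $\Gamma^+$, so $\pi(z)\ge\pi(a^+)>\pi(a)$. Likewise $\pi(z)<\pi(a)$ if $z$ is below $a$. Also, $x,y$ cannot be $a$ and a vertex of the crossing at $a$, since $a\dn$ would separate them.

So either $x,y$ lie in one crossing, or both lie in the positive territory, strictly on the same side of every positive foot. In the second case, for each positive foot $a$ some corner reaches both $x$ and $y$ via $a$, so $g_{xy}(a)=0$. As $w$ reaches $x$ and $y$ via positive feet, it does not separate them.

(4) \emph{Pairs in another crossing.} Let $x,y$ lie in a crossing $K'\ne K$. If $K'$ is an end, they have the same profile, so $w$ does not separate them. Otherwise let $a,b$ be the terminals of $K'$, and put $\kappa(z):=d(z,b)-d(z,a)$. Suppose that $K$ comes after $K'$ along the ladder; the other case is symmetric. Then $\delta(w,a)=\delta(a\dn,a)=\delta(b\up,b)=0$. Hence
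\[ \kappa(b\up)\le\rho(a)-\rho(b)\le\kappa(w). \]
Moreover $a\dn$ reaches $b$ via a terminal $v$ of $K$, and $\delta(w,v)=0\le\delta(a\dn,v)$. Hence $\delta(w,b)\le\delta(a\dn,b)$, that is, $\kappa(w)\le\kappa(a\dn)$. So the skew of $w$ lies between those of two corners. By Lemma~\ref{lem:ext}, $w$ does not separate $x,y$.
\end{proof}

\begin{lemma}[occupied rungs in a subcubic graph]\label{lem:cubic}
If $G$ is subcubic, the list of Lemma~\ref{lem:rungs} can be chosen of length $n^{O(1)}$.
\end{lemma}

\begin{proof}
If at most two rungs are occupied, we guess them. Otherwise we guess $w\up$ and the sides in Definition~\ref{def:corners}. We also guess the set $Z$ consisting of the four corners and, for each end, the extremes of its landmarks. Call an inner crossing \emph{forced} if it contains a pair that $Z$ does not separate.

Every landmark is a corner or lies in a crossing, by Lemma~\ref{lem:shape}(ii),(iv). So by Lemmas~\ref{lem:ext} and~\ref{lem:corners}, every forced crossing is occupied.

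Remove from $W$ the landmarks of all unforced inner crossings, and add the corners. The new set contains $Z$, so it resolves $G$ by Lemma~\ref{lem:corners}. As $W$ is minimum, at most four unforced inner crossings are occupied. We guess them.
\end{proof}

\section{The algorithm}\label{sec:alg}

\begin{lemma}[the pairs a side leaves unseparated]\label{lem:cross}
Let $A$ be any side, with terminals $s,t$ and opposite side $B$. The set of pairs $(x,y)\in(A\cap R)\times B$ with $g_{xy}(t)<0$ that $W_A$ does not separate is guessable.
\end{lemma}

\begin{proof}
(1) We may assume that $A$ is occupied. In every such pair, $x$ is alive. If $x$ is flat, then $d(\cdot,x)$ agrees with a reading on $W_A$, so the extremes of $W_A$ decide whether $W_A$ separates $x$ from $y\in B$. It is therefore enough to guess a set of flat vertices that contains all alive vertices of $R$.

(2) By Lemma~\ref{lem:wit}, the flat vertices of $A\setminus A_0$ are guessable. By Lemmas~\ref{lem:Ex} and~\ref{lem:wit}, so are the flat vertices of $\Ex(P)\cap R$, for any one descendant $P$ of $A$. Taking $P=A_0$, we are done unless $A_0\setminus\Ex(A_0)$ contains an alive vertex.

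(3) In that case, let $A_k$ be a deepest descendant of $A_0$ with an alive vertex outside $\Ex(A_k)$. Every alive vertex of $A_k$ is its centre or lies in $\Ex(P)$ for a child $P$ of $A_k$. So (2) and one bit cover $A_k$. If $A_k$ is a proper descendant of $A_0$, the sides from $A_0$ to $A_k$ form a ladder. We guess it, the vertices $x^*,y^*,w\up,w\dn$, and the occupied rungs (Lemmas~\ref{lem:rungs} and~\ref{lem:cubic}). Lemma~\ref{lem:flat} then gives all flat vertices of $A_0\setminus A_k$ not yet covered.
\end{proof}

\begin{definition}[tests]
A \emph{test} for a rooted side $A$ is a triple $(I,E,\mathcal P)$ of a range, a subset of $A$ and a set of pairs. A set $X\subseteq A$ \emph{passes} it if $X$ has range $I$, $\Ex(A,X)=E$, and $X$ separates every pair of $\mathcal P$. The scope $R(A)$ is the deepest special rooted ancestor of $A$, possibly $A$ itself, or $V$ if there is none.
\end{definition}

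\begin{lemma}[the right test]\label{lem:test}
Let $A$ be a rooted side and $R:=R(A)$. There is a guessable test such that $W_A$ is the set of least $\key_A$ among all sets that pass it.
\end{lemma}

\begin{proof}
(1) \emph{The test.} Let $s,t$ be the terminals of $A$ and $B$ the opposite side. Take the range of $W_A$, the set $\Ex(A)$, and the following pairs:
\begin{enumerate}
\item[(a)] the pairs inside $A\cup\{s,t\}$ that $W\setminus A$ does not separate;
\item[(b)] the pairs $(x,y)\in A\times B$ with $\min(g_{xy}(s),g_{xy}(t))<0$ that $W_A$ separates;
\item[(c)] the pairs $(x,y)\in A\times(B\cap R)$ with $\max(g_{xy}(s),g_{xy}(t))>0$ that $W\setminus A$ does not separate.
\end{enumerate}
Clearly $W_A$ passes this test. As $A\subseteq R$, the set $\Ex(A)$ is guessable by Lemma~\ref{lem:Ex}. The pairs (a) are determined by the extremes of $W\setminus A$. The pairs (b) are guessable by Lemma~\ref{lem:cross}, applied to $A$ with both namings of the terminals. The pairs (c) are guessable by the same lemma applied to $B$, together with a guess of $W\cap\{s,t\}$.

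(2) \emph{Pairs inside $R$.} Let $X$ pass the test, and put $W':=X\cup(W\setminus A)$. Consider a pair inside $R$ that $W\setminus A$ does not separate. Then $W_A$ separates it, and we show that $X$ does too. For a pair disjoint from $A$ this follows from Lemma~\ref{lem:ext}. A pair $(x,y)\in A\times B$ with $g_{xy}(s)=g_{xy}(t)=0$ is separated by $X$ iff $x\notin\Ex(A,X)$, and likewise for $W_A$. Every other pair is among (a)--(c).

(3) \emph{All pairs.} If $R=V$, then $W'$ resolves $G$. Otherwise $W_R$ hangs at a terminal $u$ of $R$; let $q$ be the other terminal. The functions $d(\cdot,q)$ and $d(\cdot,u)+d(u,q)$ are readings on $A$. They agree on $W_A$, hence on $X$. Also $\Ex(R,W'\cap R)=\Ex(R)$ by Lemma~\ref{lem:exch}(i). With (2), this shows that $W'\cap R$ is admissible. So $W'$ resolves $G$ by Lemma~\ref{lem:hang}(i). In both cases Lemma~\ref{lem:exch}(ii) gives $\key_A(X)\ge\key_A(W_A)$.
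\end{proof}

\begin{theorem}[the upper bounds]\label{thm:alg}
A minimum resolving set of $G$ can be found in time $2^{O(\sqrt n)}$, and in time $n^{O(1)}$ if $G$ is subcubic.
\end{theorem}

\begin{proof}
(1) \emph{The algorithm.} Start with $\F_A:=\{\emptyset\}$ for every rooted side $A$. Perform as many rounds as there are rooted sides. In each round, treat every rooted side $A$ that has children $A_1,A_2$, as follows.
\begin{itemize}
\item Form all sets $X_1\cup X_2$ with $X_i\in\F_{A_i}$. If $A$ has a centre, also form these sets with the centre added.
\item List the candidates for the test of Lemma~\ref{lem:test}, trying $V$ and every rooted ancestor of $A$ as the scope.
\item For each listed test, add to $\F_A$ the set of least $\key_A$ among the sets just formed that pass it, if there is one.
\end{itemize}
The topmost rooted side $A$ consists of all vertices but its terminals $s,t$. Output a smallest resolving set of the form $X\cup S$ with $X\in\F_A$ and $S\subseteq\{s,t\}$.

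(2) \emph{Correctness.} Sort the rooted sides $A$ by decreasing depth of $R(A)$, and break ties by decreasing depth of $A$. A side $A$ comes after its children. It also comes after every special proper descendant $P$ of $R(A)$, since $R(P)=P$.

We claim that $W_A\in\F_A$ for the $i$-th side $A$ after $i$ rounds. This is trivial if $A$ has no children. Otherwise, by induction, in round $i$ the set $W_A$ is formed and the tables are ready for $R(A)$. So the test of Lemma~\ref{lem:test} is listed, and $W_A$ is added. Thus $W$ is among the sets examined at the end.

(3) \emph{Time.} There are $O(n)$ sides and $O(n)$ rounds, and a round adds at most one set per test to a table. The bound on the number of tests does not depend on the tables (Definition~\ref{def:guess}). So the tables have size $2^{O(\sqrt n)}$, or $n^{O(1)}$ if $G$ is subcubic, and the running time is polynomial in this bound.
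\end{proof}

\section{The lower bound}\label{sec:lower}

We start from a formula $\varphi$ with at most three literals per clause in which each literal occurs at most twice. Let $m\ge2$ be its number of clauses plus its number of variables. Tovey's splitting of variables \cite{Tovey} (see also \cite{Benoit}) is a linear-size reduction from 3-SAT to such formulas. So their satisfiability is NP-hard, and by sparsification \cite{IPZ} it cannot be decided in time $2^{o(m)}$ unless ETH fails.

\begin{definition}[levels, options, cells]
Put $p:=m+2$. Give each literal two consecutive integers in $[2p,2p+4m]$, its \emph{cells}, with disjoint pairs for different literals. Give each occurrence of a literal its own cell among these two. The clauses and variables are the \emph{levels} $1,\dots,m$, and each has three \emph{options}. An option of a clause selects one of its occurrences and has that cell; every occurrence is selected by some option. An option of a variable sets its value and has both cells of the falsified literal; both values are set by some option.
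\end{definition}

Thus $\varphi$ is satisfiable iff one can choose an option at each level so that no two chosen options share a cell.

\begin{definition}[the graph $G_\varphi$]
Take two paths $s_0,\dots,s_{m+1}$ and $t_0,\dots,t_{m+1}$. A \emph{spine} of level $k$ is a new path of length $2p+2k$ from $t_k$ to $s_k$. Its \emph{knot} is its vertex at distance $p$ from $t_k$. Between $s_k$ and $t_k$ we attach \emph{copies}.
\begin{itemize}
\item The levels $0$ and $m+1$ have one copy each, a spine. Its \emph{core} is its knot, and we put $e:=0$.
\item A level $1\le k\le m$ has one copy per option. Let $\chi$ be the least cell of the option, and $e:=\chi-p-k\ge1$. The copy is a spine with an \emph{ear}, a path of length $\ell:=p+2k+2e$ from the knot to $s_k$. Its \emph{core} is the $e$-th ear vertex after the knot. If the option has two cells, we also join the $(e+2k)$-th and $(e+2k+1)$-th ear vertices by a \emph{handle}, a path of length three.
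\end{itemize}
The four \emph{anchors} are the cores of the levels $0$ and $m+1$, the vertex $t_{m+1}$, and the spine neighbour $z$ of $s_0$. Finally, each anchor receives a \emph{twin}, a new vertex with the same two neighbours.
\end{definition}

\begin{lemma}[structure of $G_\varphi$]\label{lem:struct}
$G_\varphi$ is a two-connected bipartite series--parallel graph with $O(m^2)$ vertices, maximum degree eight and pathwidth at most four.
\end{lemma}

\begin{proof}
Each copy is series--parallel between $s_k$ and $t_k$. The levels up to $k$ arise from those up to $k-1$ by adding two edges in series and the copies in parallel. The last composition is parallel, so the result is two-connected. A twin only doubles a path of length two. All paths put in parallel have the same parity, so the graph is bipartite. Each copy has $O(m)$ vertices, and the degree is largest at $s_1,\dots,s_m$, where it is eight.

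Without its terminals, a copy of a level $1\le k\le m$ is a subdivided claw with at most one handle, and has pathwidth at most two. The levels $0$ and $m+1$, with their terminals and twins, also have pathwidth two. Add $s_k,t_k$ to the bags of level $k$, using $k=1$ for the level $0$ and $k=m$ for the level $m+1$. Joining consecutive levels by the bags $\{s_k,t_k,s_{k+1},t_{k+1}\}$ gives width four.
\end{proof}

\begin{lemma}[the value]\label{lem:value}
$\md(G_\varphi)\le2m+4$ iff $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
The twins change no distance between other vertices, and we leave them aside until (4). For a vertex $x$ of level $k$, including $s_k$ and $t_k$, put
\[ h:=d(s_k,x),\qquad \hb:=d(t_k,x),\qquad \alpha:=h+k,\qquad \beta:=\hb-k. \]

(1) \emph{Profiles.} The path from $t_{m+1}$ to $s_{m+1}$ through the spine of level $0$ is a geodesic, because no copy is shorter than the subpath it spans. So $h+\hb=2p+2k$ on a spine, and the $i$-th ear vertex has
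\[ (h,\hb)=\begin{cases}(p+2k+i,\ p+i)&0<i\le e,\\ (\ell-i,\ p+i)&e\le i\le\ell-e,\\ (\ell-i,\ 2p+2k+\ell-i)&\ell-e\le i<\ell.\end{cases} \]
An inner handle vertex has the profile of its ear neighbour plus $(1,1)$. Comparing $h+\hb$ and $\hb-h$ shows that the vertices of a copy have distinct profiles. In a copy of a level $1\le k\le m$, the values of $\alpha$ at the vertices with $\alpha=\beta$ are $p+k$ and the cells of the option. The terminals have $\alpha\ne\beta$.

(2) \emph{Distances.} We have $d(s_j,t_k)=|j-k|+2p+2\min(j,k)$. Hence vertices $w,x$ of levels $j,k$ that are not both inside one copy satisfy
\[ d(w,x)=|j-k|+\min\bigl(h(w)+h(x),\ \hb(w)+\hb(x)\bigr). \]
In particular $d(t_{m+1},x)=m+1+\beta$. For $x$ outside the level $0$, we get $d(z,x)=1+\min(\alpha,\beta+2k+2p-2)$. For the core $w$ of a copy of level $j$,
\begin{equation}\label{eq:core}
d(w,x)-(p+e+j)\le\min\bigl(\alpha+2\max(j-k,0),\ \beta+2\max(k-j,0)\bigr),
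\end{equation}
with equality unless $x$ is inside that copy. Inside the copy the inequality is strict. Indeed, each neighbour of a terminal in the copy is closer to the core than that terminal is, so no geodesic from the core re-enters the copy.

(3) \emph{The anchors determine $(\alpha,\beta)$.} The anchor $t_{m+1}$ gives $\beta$. The only vertices $x$ with $d(t_{m+1},x)+d(x,z)=d(t_{m+1},z)$ are $t_{m+1},\dots,t_0$ and the inner vertices of the spine of level $0$. They form a path, so these two anchors identify them. For any other $x$, including $s_0$, the anchor $z$ and the core of level $0$ give
\[ r_1=\min(\alpha,\beta+2k+2p-2),\qquad r_2=\min(\alpha,\beta+2k). \]
If $r_1<r_2+2p-2$, then $\alpha=r_1$. Otherwise $r_2=\beta+2k$ gives $k$, and $h-\hb\ge2p-2>2m$. By (1), $x$ then lies on a spine, where $k$ and $\beta$ determine $\alpha$.

(4) \emph{What a choice separates.} Choose an option at each level $1,\dots,m$. Let $X$ consist of the anchors and the cores of the $2m$ copies not chosen. Every level has a core in $X$. Let $x\ne y$, of levels $k\le k'$, have the same $(\alpha,\beta)$.
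\begin{itemize}
\item If $k=k'$, they have the same profile, so they lie in different copies. The core of one of these copies is in $X$, and it separates them by \eqref{eq:core}.
\item If $k<k'$ and $\alpha>\beta$, a core of level $k$ separates them: the left side of \eqref{eq:core} is at most $\beta$ at $x$ and exceeds $\beta$ at $y$.
\item If $k<k'$ and $\alpha<\beta$, a core of level $k'$ separates them in the same way.
\item If $k<k'$ and $\alpha=\beta$, the right side of \eqref{eq:core} is $\alpha$ for every $j$. So $X$ fails to separate them iff both lie in chosen copies.
\end{itemize}
The twin $f'$ of an anchor $f$ is separated by $f$ from all vertices except those at distance two from $f$. The other anchor of the same level has the same distance to $f$ and $f'$, and a distance differing by two to each of these other vertices. So the twins are identified too.

As $p+k<2p$ for $k\le m$, it follows from (1) that $X$ resolves $G_\varphi$ iff no two chosen options share a cell.

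(5) \emph{The forcing.} Let $X$ be a resolving set with $|X|\le2m+4$. It contains each anchor or its twin, and by symmetry we may assume that it contains the anchors. At a level $1\le k\le m$, the spine neighbours of $s_k$ in the three copies have the same profile, and so have the ear neighbours. Hence $X$ meets the interiors of at least two of the copies. By counting, it has exactly one vertex in each of two copies per level, and no further vertex.

Let $w$ be such a vertex, and $u$ a neighbour of $s_k$ in its copy. Only $w$ can separate $u$ from the corresponding vertex of the copy that $X$ misses. This requires $d(w,u)\ne h(w)+1$, so $d(w,u)=h(w)-1$, as the graph is bipartite. Thus $w$ has geodesics to $s_k$ through the last edge of the spine and through the last edge of the ear. The core is the only such vertex of the copy. So $X$ has the form in (4), and $\varphi$ is satisfiable.
\end{proof}

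\begin{theorem}[the lower bound]\label{thm:lower}
On two-connected bipartite series--parallel graphs of pathwidth at most four and maximum degree eight, \textsc{Metric Dimension} is NP-complete, and it has no $2^{o(\sqrt n)}$-time algorithm unless ETH fails.
\end{theorem}

\begin{proof}
A resolving set can be checked in polynomial time. By Lemmas~\ref{lem:struct} and~\ref{lem:value}, the map $\varphi\mapsto(G_\varphi,2m+4)$ is a polynomial reduction into this class with $n=O(m^2)$. An algorithm with running time $2^{o(\sqrt n)}$ would therefore decide $\varphi$ in time $2^{o(m)}$.
\end{proof}

\end{document}
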